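\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tp}{top}

\title{A direct proof of Chen's theorem on Kostant's problem for Whittaker modules}
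\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.-W. Chen proved that, under an integrality condition, Kostant's problem has a positive answer for standard Whittaker modules, and has the same answer for a simple Whittaker module as for the corresponding simple highest weight module. We give a short direct proof. It replaces two equivalences with categories of Harish-Chandra bimodules by Schur's lemma in one semisimple block of a Levi subalgebra. The equality of annihilators that the earlier proof needs as an input comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex reductive Lie algebra. We use the standard notation $\cO$, $M(\la)$, $L(\la)$, $\chi_\la$, $W$, $\rho$, $w\cdot\la$ of \cite{Hu}. The letters $E$ and $F$ always denote finite-dimensional $\h$-semisimple modules. For a $\g$-module $X$, let $\cL(X,X)$ be the algebra of linear endomorphisms of $X$ on which the adjoint action of $\g$ is locally finite and semisimple. Then
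\begin{equation}\label{adj}
\Hom_\g(E,\cL(X,X))=\Hom_\g(E\otimes X,X).
\end{equation}
The module $X$ is \emph{Kostant positive} if $U(\g)\to\cL(X,X)$ is onto.

Fix a character $\zeta$ of $\n_+$, and let $\Pi_\zeta$ be the set of simple roots on whose root spaces $\zeta$ is nonzero. Let $\fp=\fl\oplus\fu$ be the corresponding standard parabolic subalgebra, $\fu_-$ the opposite nilradical, and $W_\zeta$ the Weyl group of $\fl$. Put $\m=\n_+\cap\fl$ and $I=\ker(\zeta\colon U(\m)\to\C)$. For $\mu\in\h^*$, let $\chi^\fl_\mu$ be the central character of the Verma module $M_\fl(\mu)$ over $\fl$, and set
\[
Y(\mu)=U(\fl)\big/\bigl(U(\fl)\ker\chi^\fl_\mu+U(\fl)I\bigr),
\qquad
M(\mu,\zeta)=U(\g)\otimes_{U(\fp)}Y(\mu).
\]
The \emph{standard Whittaker module} $M(\mu,\zeta)$ has a unique simple quotient $L(\mu,\zeta)$ \cite{McD,MS}. The weight $\mu$ is \emph{$W_\zeta$-antidominant} if $\langle\mu+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\fl$. Equivalently, $M_\fl(\mu)$ is simple.

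\begin{thmA}[Chen \cite{C1}]
Let $\la$ be $W_\zeta$-antidominant, with $\langle\la,\alpha^\vee\rangle\in\Z$ for all $\alpha\in\Pi_\zeta$. Then:
\begin{enumerate}
\item $M(\la,\zeta)$ is Kostant positive;
\item $L(\la,\zeta)$ is Kostant positive if and only if $L(\la)$ is.
\end{enumerate}
\end{thmA}

The hypothesis on $\la$ is equivalent to
\begin{equation}\label{hyp}
\langle\la+\rho,\alpha^\vee\rangle\in\Z_{\le0}\qquad\text{for all }\alpha\in\Pi_\zeta .
\end{equation}

\subsection*{Previous work}
For $\zeta=0$, part (1) is Joseph's theorem on Verma modules \cite[Corollary 6.4]{Jo}. For dominant $\la$ with stabilizer $W_\zeta$, it is due to Mili\v{c}i\'c and Soergel \cite[Proposition 5.13]{MS}. The only proof of the full theorem known to us is Chen's. He compares the spaces \eqref{adj} for $X\in\cO$ and for $\Gamma X$, where $\Gamma$ is Backelin's functor \cite{Ba}. Besides the results of Backelin and Joseph, he uses:
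\begin{itemize}
\item[(i)] a second functor from $\cO$ to Whittaker modules, built from the equivalences of Bernstein--Gelfand \cite{BG} and Mili\v{c}i\'c--Soergel \cite{MS} with categories of Harish-Chandra bimodules;
\item[(ii)] the full faithfulness of that functor on a category of projectively presentable modules \cite{CCM}, and a comparison of morphisms in that category with morphisms in $\cO$;
\item[(iii)] the equalities $\Ann M(\la,\zeta)=\Ann M(\la)$ from \cite{MS} and $\Ann L(\la,\zeta)=\Ann L(\la)$ from \cite{C2}.
\end{itemize}
One can instead use the theorem that $\Gamma$ is a Serre quotient functor \cite{AB,CCM}, but the proofs of that theorem rest on the same two equivalences.

\subsection*{What is new}
The proof is new; the theorem is Chen's. We keep his plan of comparing $X$ with $\Gamma X$, and we use none of (i)--(iii). They are replaced by the proof of Proposition~\ref{key}. We choose a weight $\nu$ fixed by $W_\zeta$ such that $M(\la)$ is a quotient of some $F\otimes M(\nu)$. The block of $M_\fl(\nu)$ is semisimple, so for maps out of $M(\nu)$ the comparison is Schur's lemma. It passes formally to tensor products and then to quotients. The result is an algebra isomorphism $\cL(X,X)\cong\cL(\Gamma X,\Gamma X)$ compatible with $U(\g)$, which gives both Theorem~A and (iii). The idea of starting from a weight fixed by $W_\zeta$ comes from \cite{MS}. Here that weight need not be dominant, since no projective modules are used.

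Apart from textbook material in \cite{Di,Hu}, the proof of Theorem~A quotes only Kostant's classical theorem on nonsingular Whittaker modules:
\begin{itemize}
\item[(K)] \emph{Each $Y(\mu)$ is simple. An $\fl$-module in which every vector is killed by a power of $I$ is generated by the vectors killed by $I$.}
\end{itemize}
See \cite[\S\S3--4]{Ko}. The second assertion is also the principal case of Skryabin's equivalence \cite[Theorem 6.1]{GG}, applied to the cyclic $[\fl,\fl]$-submodules.

The new argument is in Section~\ref{main}. The results of Backelin and Joseph that it needs, which \cite{C1} quotes, are proved in Sections~\ref{functor} and~\ref{verma}. Section~\ref{rest} is a supplement that derives the other two theorems of \cite{C1}.

\section{The completion functor}\label{functor}

The results of this section go back to Kostant \cite{Ko} and Backelin \cite{Ba}. For the tensor identity see also \cite{AB}, and for the passage to $\fl$ see \cite[\S3.1]{CC}. We complete only in the directions of the roots of $\fl$, which shortens the proofs. No integrality is assumed in this section.

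Let $\fz$ be the centre of $\fl$. Let $\cC$ be the category of $\h$-semisimple $\fl$-modules whose $\fz$-weight spaces lie in $\cO(\fl)$. It contains every module in $\cO$, because $M(\mu)=U(\fu_-)\otimes M_\fl(\mu)$ and the $\fz$-weight spaces of $U(\fu_-)$ are finite-dimensional. For $X\in\cC$ put
\[
\widehat X=\bigoplus_{c\in\fz^*}\ \prod_{\mu|_\fz=c}X_\mu,
\qquad
\Gamma X=\{v\in\widehat X: I^kv=0\text{ for some }k\}.
\]
A linear map that is a finite sum of $\h$-homogeneous maps extends componentwise to the completions. In particular $\widehat X$ is an $\fl$-module, and it is a $\g$-module if $X$ is. The functor $\Gamma$ commutes with direct sums.

\begin{lem}\label{basic}\leavevmode
\begin{itemize}
\item[(a)] $\Gamma$ is exact.
\item[(b)] $\Gamma(E\otimes X)=E\otimes\Gamma X$ for every $\fl$-module $E$, and $\Gamma X$ is an $\fl$-submodule of $\widehat X$.
\item[(c)] For $X\in\cO$, the space $\Gamma X$ is a $\g$-submodule of $\widehat X$, and $(\Gamma X)^\fu=\Gamma(X^\fu)$. Componentwise action defines an algebra homomorphism
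\[
\gamma_X\colon\cL(X,X)\to\cL(\Gamma X,\Gamma X)
\]
that commutes with the maps from $U(\g)$. On the spaces \eqref{adj} it induces $f\mapsto\Gamma f$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Left exactness is clear, so it suffices to treat a surjection $X\to N$ in $\cO(\fl)$. The restricted duals $N'\subset X'$ are finitely generated right $U(\m)$-modules, by the duality on $\cO(\fl)$. The space $\Gamma X$ consists of the functionals on $X'$ that vanish on some $X'I^k$. The Artin--Rees lemma gives an $r$ such that
\[
N'\cap X'I^{k+r}\subset N'I^k\qquad\text{for all }k.
\]
So a functional on $N'$ that vanishes on $N'I^k$ extends to a functional on $X'$ that vanishes on $X'I^{k+r}$. Thus $\Gamma X\to\Gamma N$ is onto.

The usual proof of Artin--Rees does apply here (cf.\ \cite{McC}). After the automorphism $x\mapsto x+\zeta(x)$ of $U(\m)$, the ideal $I$ is the augmentation ideal. The Rees ring $\bigoplus I^kt^k$ is then generated by $\m$ and $\m t$. These generate a finite-dimensional Lie algebra because $\m$ is nilpotent, so the Rees ring is noetherian. Hence the submodule $\bigoplus(N'\cap X'I^k)t^k$ of $\bigoplus X'I^kt^k$ is generated in degrees at most some $r$.

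(b) For $x\in\m$ we have $(x-\zeta(x))(e\otimes v)=xe\otimes v+e\otimes(x-\zeta(x))v$, and $\m$ acts nilpotently on $E$. Hence $E\otimes\Gamma X\subset\Gamma(E\otimes X)$. Conversely, let $w\in\Gamma(E\otimes X)\subset E\otimes\widehat X$ and $e^*\in E^*$. Then $e^*\otimes w\in\Gamma(E^*\otimes E\otimes X)$, and contraction gives $(e^*\otimes1)(w)\in\Gamma X$. So $w\in E\otimes\Gamma X$. Applying $\Gamma$ to the action map $\fl\otimes X\to X$ now shows that $\fl$ preserves $\Gamma X$.

(c) In the same way, applying $\Gamma$ to $E\otimes X\to X$ shows that every finite-dimensional submodule $E\subset\cL(X,X)$ preserves $\Gamma X$. This gives the $\g$-action and the map $\gamma_X$, with the stated properties. Finally, a root vector of $\fu$ kills $v\in\widehat X$ exactly when it kills each weight component of $v$.
\end{proof}

\begin{lem}\label{images}
Let $\mu$ be $W_\zeta$-antidominant and $S=M_\fl(\mu)$. Then
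\[
\Gamma S\cong Y(\mu),\qquad \End_\fl(\Gamma S)=\C,\qquad
\Gamma M(\mu)=U(\g)\otimes_{U(\fp)}\Gamma S\cong M(\mu,\zeta),
\]
and $\Gamma L(\mu)\cong L(\mu,\zeta)$.
\end{lem}

\begin{proof}
The module $S$ is simple, hence self-dual, so $S'$ is free of rank one over $U(\m)$. The vectors of $\widehat S$ killed by $I$ therefore form the line $(S'/S'I)^*$. By (K) this line generates $\Gamma S$, so $\End_\fl(\Gamma S)=\C$. Since $\widehat S$ has central character $\chi^\fl_\mu$, the module $\Gamma S$ is a nonzero quotient of the simple module $Y(\mu)$.

As $U(\fu_-)$ is a direct sum of finite-dimensional $\fl$-modules, Lemma~\ref{basic}(b) gives $\Gamma M(\mu)=U(\fu_-)\otimes\Gamma S$. Since $\fu$ kills $\Gamma S$, this is the induced module.

We have $L(\mu)^\fu=S$, because an invariant vector of any other $\fz$-weight would generate a proper submodule. Hence $(\Gamma L(\mu))^\fu=\Gamma S$. By exactness, $\Gamma L(\mu)$ is a quotient of $\Gamma M(\mu)$, so it is generated by $\Gamma S$. Now $\fu$ acts locally nilpotently on $\Gamma L(\mu)$, so every nonzero submodule meets, and therefore contains, the simple $\fl$-module $\Gamma S$. Thus $\Gamma L(\mu)$ is simple.
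\end{proof}

\section{Proof of Theorem A}\label{main}

\begin{prop}\label{key}
Assume \eqref{hyp}. Let $X$ be a quotient of some $E\otimes M(\la)$. Let $N\in\cO$, and suppose that $\Gamma$ kills no nonzero submodule of $N$. Then
\begin{equation}\label{hom}
\Gamma\colon\Hom_\g(X,N)\longrightarrow\Hom_\g(\Gamma X,\Gamma N)
\end{equation}
is bijective.
\end{prop}

\begin{proof}
If $\Gamma f=0$, then $\Gamma$ kills the image of $f$ by exactness, so $f=0$. Thus $\Gamma$ is injective on maps into $N$ from \emph{any} module in $\cO$. To prove surjectivity, let $\varpi_\alpha$ denote the fundamental weights and put
\[
\sigma=\sum_{\alpha\in\Pi_\zeta}\langle\la+\rho,\alpha^\vee\rangle\,\varpi_\alpha,
\qquad \nu=\la-\sigma,\qquad S=M_\fl(\nu).
\]
Then $\nu+\rho$ is orthogonal to all roots of $\fl$. So $W_\zeta\cdot\nu=\{\nu\}$, and Lemma~\ref{images} applies to $\nu$.

\smallskip
\emph{Step 1: \eqref{hom} is bijective with $M(\nu)$ in place of $X$.}
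By Frobenius reciprocity and Lemmas \ref{basic}(c) and~\ref{images}, the map in question is
\[
\Gamma\colon\Hom_\fl(S,N^\fu)\longrightarrow\Hom_\fl(\Gamma S,\Gamma(N^\fu)).
\]
The module $N^\fu\in\cC$ is a direct sum of modules in $\cO(\fl)$, each killed by a power of a maximal ideal of the centre of $U(\fl)$. The same power kills the completion of the summand. So only the summand $B$ belonging to $\chi^\fl_\nu$ contributes to either side. Since $W_\zeta\cdot\nu=\{\nu\}$, all composition factors of $B$ are isomorphic to $S$. Hence $\m$ kills $B_\nu$. The resulting map $S\otimes B_\nu\to B$ is an isomorphism, as its kernel and cokernel have zero $\nu$-weight space. So we may replace $N^\fu$ by $S$. Then both sides consist of the scalars.

\smallskip
\emph{Step 2: tensor products.}
By \eqref{hyp}, $\sigma$ is the lowest weight of a finite-dimensional simple $\g$-module $F$. Over $\h\oplus\n_+$, the module $F\otimes\C_\nu$ has the quotient $\C_{\sigma+\nu}=\C_\la$. Inducing to $\g$ gives a surjection $F\otimes M(\nu)\to M(\la)$, and hence a surjection
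\[
\pi\colon P=E\otimes F\otimes M(\nu)\longrightarrow X.
\]
Step 1 used no hypothesis on $N$, so it applies to $(E\otimes F)^*\otimes N$. By adjunction and Lemma~\ref{basic}(b), the map \eqref{hom} is bijective with $P$ in place of $X$.

\smallskip
\emph{Step 3: quotients.}
Let $\varphi\colon\Gamma X\to\Gamma N$ be a $\g$-map. By Step 2, $\varphi\circ\Gamma\pi=\Gamma p$ for some $p\colon P\to N$. Then $\Gamma(p|_{\ker\pi})=0$, so $p|_{\ker\pi}=0$ by the injectivity proved at the start. Thus $p=f\circ\pi$ for some $f\colon X\to N$. Since $\Gamma\pi$ is onto, $\varphi=\Gamma f$.
\end{proof}

\begin{cor}\label{iso}
Assume \eqref{hyp}. Let $X$ be a quotient of some $F\otimes M(\la)$, and suppose that $\Gamma$ kills no nonzero submodule of $X$. Then $\gamma_X$ is an isomorphism. Consequently $\Ann X=\Ann\Gamma X$, and $X$ is Kostant positive if and only if $\Gamma X$ is.
\end{cor}

\begin{proof}
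Both algebras are direct sums of finite-dimensional simple $\g$-modules. By \eqref{adj} and Proposition~\ref{key} for the pair $(E\otimes X,X)$, the map $\gamma_X$ induces a bijection on $\Hom_\g(E,-)$ for every $E$. So it is bijective. The consequences hold because $\gamma_X$ commutes with the maps from $U(\g)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{images}, $\Gamma L(\la)\cong L(\la,\zeta)\ne0$. So Corollary~\ref{iso} applies to $L(\la)$, which proves (2).

Every nonzero submodule of $M(\la)$ contains a simple Verma module $M(\mu)$, with $\mu$ antidominant \cite[4.2, 4.8]{Hu}, and $\Gamma M(\mu)\neq0$ by Lemma~\ref{images}. So Corollary~\ref{iso} applies to $M(\la)$. Since $\Gamma M(\la)\cong M(\la,\zeta)$ and $M(\la)$ is Kostant positive (Lemma~\ref{joseph} below), this proves (1).
\end{proof}

\section{Verma modules}\label{verma}

For completeness we recall a version of the classical argument for $\zeta=0$; see \cite[6.4]{Jo} and \cite[7.25]{Ja}. It uses two standard facts of Duflo and Kostant \cite[\S\S8.2--8.4]{Di}:
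\begin{equation}\label{DK}
\Ann M(\la)=U(\g)\ker\chi_\la,\qquad
\dim\Hom_\g\bigl(E,U(\g)/U(\g)\ker\chi_\la\bigr)=\dim E_0,
\end{equation}
where $E_0$ is the zero weight space of $E$.

\begin{lem}[Joseph]\label{joseph}
Every Verma module $M$ is Kostant positive.
\end{lem}

\begin{proof}
We consider torsion over the Ore domain $U(\n_-)$. Verma modules are torsion-free, and their proper quotients are torsion. If $N$ is torsion then so is $E^*\otimes N$, which has a finite $\n_-$-filtration with all subquotients $N$. Hence
\begin{equation}\label{tors}
\Hom_\g(E\otimes S,N)=\Hom_\g(S,E^*\otimes N)=0
\end{equation}
whenever $S$ is a simple Verma module and $N$ is torsion.

Let $S$ be the simple Verma submodule of $M$. By \eqref{tors} with $N=M/S$, every map $E\otimes M\to M$ sends $E\otimes S$ into $S$. If it kills $E\otimes S$, it factors through the torsion module $E\otimes(M/S)$, and so it is zero. Therefore
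\[
\dim\Hom_\g(E\otimes M,M)\le\dim\Hom_\g(E\otimes S,S)=\dim E_0 .
\]
The equality holds because $S$ is also a dual Verma module, so the middle term is the multiplicity of $S$ in a Verma flag of $E\otimes S$ \cite[3.6, 3.7]{Hu}. By \eqref{adj} and \eqref{DK}, the injection $U(\g)/\Ann M\to\cL(M,M)$ is onto.
\end{proof}

This completes the proof of Theorem A.

\section{Supplement: Chen's Theorems B and C}\label{rest}

\subsection{Nonsingular characters}
Let $\chi=\chi_\la$, and let $\cO_\la$ be the block of $\cO$ containing $L(\la)$. As in \cite{BG}, a \emph{projective endofunctor} is a direct summand of some $\mathrm{pr}_\chi(E\otimes-)$ on the category of finitely generated $\g$-modules killed by a power of $\ker\chi$. Write $\ell$ for length. The Whittaker modules below have finite length \cite[Theorem 2.6]{MS}.

\begin{thmB}[Chen \cite{C1}]
Suppose that $\fl=\g$ and that $\la$ is antidominant. Then $L(\la,\zeta)$ is Kostant positive if and only if every projective endofunctor $\theta$ satisfies $\theta L(\la)\in\cO_\la$ and $\ell(\tp\theta L(\la))=\ell(\tp\theta L(\la,\zeta))$.
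\end{thmB}

\begin{proof}
Here we follow Chen's argument. Put $S=L(\la)=M(\la)$ and $Y=\Gamma S\cong L(\la,\zeta)$. On modules killed by $\ker\chi$, the functor $\theta$ is the image of a natural idempotent of $E\otimes-$. Evaluating on $U(\g)/U(\g)\ker\chi$ shows that this idempotent is given by an element of $\End(E)\otimes U(\g)$. Hence $\theta Y=\Gamma\theta S$, as in \cite{AB}.

The functor $\Gamma$ is injective on maps into $S$, and $S$ is Kostant positive. So $Y$ is Kostant positive exactly when $\gamma_S$ is bijective, that is, when $\dim\Hom_\g(\theta S,S)=\dim\Hom_\g(\theta Y,Y)$ for all $\theta$.

By \eqref{tors}, each simple quotient of $\theta S$ is a Verma module $M(\mu)$ with $\mu\in W\cdot\la$ antidominant, and then $\Gamma M(\mu)\cong Y$. By (K), each simple quotient of $\theta Y$ is isomorphic to $Y$. So exactness of $\Gamma$ gives
\[
\dim\Hom_\g(\theta S,S)\le\ell(\tp\theta S)\le\ell(\tp\theta Y)=\dim\Hom_\g(\theta Y,Y).
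\]
Since $S$ is the only simple Verma module in $\cO_\la$, the first inequality is an equality exactly when $\theta S\in\cO_\la$. The theorem follows.
\end{proof}

\subsection{Lie superalgebras}
Let $\tg=\tg_{-1}\oplus\g\oplus\tg_1$ be one of $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(2|2n)$, $\mathfrak{pe}(n)$, with its usual grading. This grading is given by an element of the centre of the even part $\g$. For a $\g$-module $V$, the \emph{Kac module} is
\[
K(V)=U(\tg)\otimes_{U(\g\oplus\tg_1)}V=\Lambda\otimes V,\qquad \Lambda=\Lambda(\tg_{-1}).
\]
Put $\widetilde M(\la,\zeta)=K(M(\la,\zeta))$. Let $\widetilde L(\la,\zeta)$ be its simple top, and let $\widetilde L(\la)=\widetilde L(\la,0)$. A $\tg$-module $X$ is Kostant positive if $U(\tg)\to\cL(X,X)$ is onto, where $\cL(X,X)$ is formed over $\g$. Typical weights have their usual meaning. For $\mathfrak{pe}(n)$, the weight $\la$ is typical if $\langle\la+\rho,\alpha^\vee\rangle\neq1$ for all roots $\alpha$ of $\g=\mathfrak{gl}(n)$.

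\begin{thmC}[Chen \cite{C1}]
Let $\la$ be $W_\zeta$-antidominant.
\begin{enumerate}
\item Let $\tg$ be $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, and let $V\ne0$ have central character $\chi_\la$, for example $V=M(\la,\zeta)$. Then $K(V)$ is Kostant positive if and only if $V$ is Kostant positive and $\la$ is typical.
\item Assume \eqref{hyp}. For all three families:
\begin{itemize}
\item[(a)] $\widetilde M(\la,\zeta)$ is Kostant positive if and only if $\la$ is typical;
\item[(b)] $\widetilde L(\la,\zeta)$ is Kostant positive if and only if $\widetilde L(\la)$ is;
\item[(c)] if $\la$ is typical, Kostant's problem has the same answer for $\widetilde L(\la,\zeta)$, $\widetilde L(\la)$ and $L(\la)$.
\end{itemize}
\end{enumerate}
\end{thmC}

We quote the following simplicity criterion from \cite[Corollary 6.8]{CM} and \cite[Corollary 5.8]{Se}.
\begin{itemize}
\item[(S)] \emph{Let $N$ be a simple $\g$-module with central character $\chi_\la$. If $\la$ is typical, then $K(N)$ is simple. For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$ the converse holds.}
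\end{itemize}
The next lemma extends Chen's matrix-unit argument for the first two families to all three. It replaces his separate treatment of $\mathfrak{pe}(n)$, which uses twisting functors.

\begin{lem}\label{kac}
Let $A=U(\g)/\Ann V$. Then $K(V)$ is Kostant positive if and only if $V$ is Kostant positive and $K(N)$ is simple for every simple $A$-module $N$.
\end{lem}

\begin{proof}
The $(U(\tg),A)$-bimodule $K(A)=\Lambda\otimes A$ gives a homomorphism $\psi\colon U(\tg)\to\End(\Lambda)\otimes A$. The action on $K(V)=K(A)\otimes_AV$ is the composite
\[
U(\tg)\xrightarrow{\ \psi\ }\End(\Lambda)\otimes A\ \subset\ \End(\Lambda)\otimes\cL(V,V)=\cL(K(V),K(V)).
\]
So $K(V)$ is Kostant positive exactly when $V$ is Kostant positive and $\psi$ is onto. If $\psi$ is onto, then $\Lambda\otimes N$ is simple for every simple $A$-module $N$.

Conversely, suppose that all these $K(N)$ are simple. Let $y$ span the top exterior power $\Lambda^d$. The graded submodule $U(\tg)(y\otimes1)$ of $K(A)$ contains $y\otimes A$, so it is a subbimodule. Its part in $\Lambda^0\otimes A$ is therefore a two-sided ideal $T$ of $A$. For each simple $A$-module $N$, the subspace $y\otimes N$ generates $K(N)$, so $TN=N$. Thus $A/T$ has no simple modules, and $T=A$.

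Hence $a(y\otimes1)=1\otimes1$ for some $a\in U(\tg)$ of degree $d$. By degree, $a$ kills $\Lambda^j\otimes A$ for $j<d$, so $\psi(a)$ is the matrix unit $y\mapsto1$. The pairing on $\Lambda$ given by the coefficient of $y$ in a product is nondegenerate. It follows that $\psi(\Lambda\,U(\g)\,a\,\Lambda)=\End(\Lambda)\otimes A$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (1) follows from Lemma~\ref{kac} and (S).

(2a) By Theorem~A, Corollary~\ref{iso} and \eqref{DK}, the module $M(\la,\zeta)$ is Kostant positive with annihilator $U(\g)\ker\chi_\la$. By Lemma~\ref{kac} and (S), it remains to find, for $\mathfrak{pe}(n)$ and atypical $\la$, a weight $\mu\in W\cdot\la$ such that $K(L(\mu))$ is not simple. As $W$ is transitive on the roots, we can choose $\mu$ with $\langle\mu,\alpha^\vee\rangle=0$ for $\alpha=\epsilon_{n-1}-\epsilon_n$. The highest weight vector $v\in L(\mu)$ is then killed by $\n_++\mathfrak{sl}_2(\alpha)$. Identify $\tg_1$ with the symmetric matrices $B$ and $\tg_{-1}$ with the skew-symmetric matrices $C$, so that $[B,C]=BC\in\mathfrak{gl}(n)$. Take $C=e_{n-1,n}-e_{n,n-1}$. Every $BC$ is traceless and supported in the last two columns, so it kills $v$. Thus $\tg_1$ kills $C\otimes v$, and this vector generates a proper submodule.

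(2b) Let $X=\widetilde L(\la)$. It is a quotient of $\Lambda\otimes L(\la)$, and $X^{\tg_1}=L(\la)$. The algebra $U(\tg)$ acts on $\Gamma X$ through $\gamma_X$. As in the proof of Lemma~\ref{images}, the module $\Gamma X$ is generated by the simple $\g$-module $(\Gamma X)^{\tg_1}=\Gamma L(\la)$, and every nonzero submodule contains it. So $\Gamma X\cong\widetilde L(\la,\zeta)$.

If $X_1\subset X$ is a nonzero $\g$-submodule, then $X=U(\tg)X_1$ is a quotient of $\Lambda\otimes\Lambda(\tg_1)\otimes X_1$. Since $\Gamma X\ne0$, Lemma~\ref{basic} gives $\Gamma X_1\neq0$. By Corollary~\ref{iso}, $\gamma_X$ is an isomorphism, and it commutes with the maps from $U(\tg)$ by construction.

(2c) If $\la$ is typical, then $\widetilde L(\la)=K(L(\la))$ by (S). Now apply Lemma~\ref{kac}, (S) and (2b).
\end{proof}

\end{document}
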